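\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\Tr}{\operatorname{Tr}^\flat}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Gaussian flat traces: a short proof]{A short proof of the Gaussian limit for the flat traces of a random partially expanding map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an expanding map of the circle and let $\tau$ be the sum of a fixed function and a stationary Gaussian field. At frequency $\xi$ in the fiber, the skew-product $(x,y)\mapsto(E(x),y+\tau(x))$ acts through the operator
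\[\LL_{\xi,\tau}u=e^{i\xi\tau}\,u\circ E.\]
Gossart proved that the normalized flat trace of $\LL^n_{\xi,\tau}$ is asymptotically Gaussian for $n$ up to a multiple of $\log\xi$. We give a short and self-contained proof, which needs neither a decomposition of the field nor thermodynamic formalism. It also gives a longer range of times and a rate of convergence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is a central limit theorem of Gossart \cite{G1} for the flat traces of a partially expanding map with a random roof function. Flat traces are sums over periodic orbits which carry information on the Ruelle--Pollicott spectrum (see \cite{Bal}). The motivation for studying their law comes from the random matrix conjecture of Bohigas, Giannoni and Schmit \cite{BGS}.

Skew-products over expanding maps are among the simplest chaotic systems with a neutral direction. Their rate of mixing was studied by Dolgopyat \cite{Dol}, and with semiclassical methods by Faure \cite{Fau}. For circle extensions of analytic Anosov maps, Naud \cite{Nau} averaged the squared modulus of the traces over Gaussian roof functions to bound the spectral radius from below. Gossart found the limit law of the traces, first over expanding maps of the circle \cite{G1}, then over Anosov diffeomorphisms \cite{G2}. More recently, Moy \cite{Moy} used the decorrelation of periodic orbits under a random perturbation to study spectral statistics of Schr\"odinger operators.

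The two proofs known to us, \cite{G1} and \cite{G2}, rebuild the random field as an infinite sum of independent fields, the $n$-th of which decorrelates the points of period $n$. They then compare a Gaussian density with the uniform one, cell by cell. In \cite{G1}, the variational principle and properties of equilibrium states serve to show that no orbit dominates the trace. Here we keep the original field and estimate directly the Fourier coefficients of the joint law of the phases. The weights of the orbits are controlled by a distortion estimate.

\subsection{Expanding map}
Throughout, $\T=\R/\Z$, and $E:\T\to\T$ is a smooth map of degree $l$ with
\[1<m:=\inf E'\leq M:=\sup E'.\]
In particular $l\geq2$. The Birkhoff sums of a function $\phi$ are written $\phi^n_x:=\sum_{r=0}^{n-1}\phi(E^r(x))$, and the prime period of a periodic point $x$ is written $l_x$.

\subsection{Transfer operator and flat trace}
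Let $\tau:\T\to\R$ be continuous. On functions of the form $u(x)e^{i\xi y}$, composition with $(x,y)\mapsto(E(x),y+\tau(x))$ amounts to applying to $u$ the operator
\[\LL_{\xi,\tau}u:=e^{i\xi\tau}\,u\circ E.\]
The flat trace of $\LL^n_{\xi,\tau}$ is defined by mollifying its Schwartz kernel with an approximate identity $(\rho_\eta)$ and integrating along the diagonal:
\begin{equation}\label{trace}
\Tr\LL^n_{\xi,\tau}:=\lim_{\eta\to0}\int_\T\rho_\eta(E^n(x)-x)\,e^{i\xi\tau^n_x}\,dx=\sum_{E^n(x)=x}\frac{e^{i\xi\tau^n_x}}{(E^n)'(x)-1}.
\end{equation}
The last equality is the classical trace formula \cite{AB}. It follows from the change of variables $z=E^n(x)-x$, whose derivative $(E^n)'-1$ is positive.

\subsection{Gaussian random fields}
We denote by $\mathcal N_\C(0,\sigma^2)$ the law of a complex variable whose real and imaginary parts are independent centered Gaussians of variance $\sigma^2/2$.

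\begin{defi}\label{field}
In this paper a centered Gaussian field is a series
\[\delta\tau(x)=\sum_{p\in\Z}c_pe^{2i\pi px},\qquad c_{-p}=\overline{c_p},\qquad\sigma_p^2:=\EE|c_p|^2,\]
in which the $(c_p)_{p\geq0}$ are independent, $c_0$ is a real centered Gaussian (possibly zero), $c_p$ has law $\mathcal N_\C(0,\sigma_p^2)$ for $p\geq1$, and $\sigma_p^2=O(|p|^{-2-\nu})$ for some $\nu>0$.
\end{defi}

Since $\EE\sum|c_p|\leq\sum\sigma_p<\infty$, the field is almost surely continuous. The $c_p$, $p\in\Z$, are orthogonal in $L^2$. Hence, for a finite set $X\subset\T$ and real numbers $(a_x)_{x\in X}$, the variable $\sum a_x\delta\tau(x)$ is a centered Gaussian with
\begin{equation}\label{variance}
\Var\Big(\sum_{x\in X}a_x\delta\tau(x)\Big)=\sum_{p\in\Z}\sigma_p^2\Big|\sum_{x\in X}a_xe^{2i\pi px}\Big|^2.
\end{equation}

\subsection{Result}
The normalization is that of \cite{G1}:
\begin{equation}\label{An}
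A_n:=\Bigg(\sum_{E^n(x)=x}\frac{l_x}{((E^n)'(x)-1)^2}\Bigg)^{-\frac12}.
\end{equation}

\begin{theorem}\label{main}
Let $k\geq0$ be an integer and let $\tau_0:\T\to\R$ be continuous. Let $\delta\tau$ be a centered Gaussian field such that, for some $\epsilon>0$ and $C>0$,
\begin{equation}\label{lower}
\forall p\in\Z\setminus\{0\},\qquad\sigma_p^2\geq\frac{C}{|p|^{2k+2+\epsilon}}.
\end{equation}
There is a constant $C_0>0$ such that
\begin{equation}\label{limit}
T_{n,\xi}:=A_n\Tr\LL^n_{\xi,\tau_0+\delta\tau}\longrightarrow\mathcal N_\C(0,1)
\end{equation}
in law when $n\to\infty$ and
\begin{equation}\label{range}
\xi\geq C_0M^{n(k+\frac12+\frac\epsilon2)}.
\end{equation}
In particular, for every $0<c<1$, the convergence holds when $n,\xi\to\infty$ with
\begin{equation}\label{oldrange}
n\leq c\,\frac{\log\xi}{\log l+(k+\frac12+\frac\epsilon2)\log M}.
\end{equation}
\end{theorem}

\begin{remark}
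The last assertion is the main theorem of \cite{G1}. It follows from the first, because (\ref{oldrange}) gives $\xi\geq l^nM^{n(k+\frac12+\frac\epsilon2)}$ and $l^n\geq C_0$ for large $n$.
\end{remark}

\begin{remark}
We will see in (\ref{rate}) that the characteristic functions converge exponentially fast in $n$, uniformly in $\tau_0$ and in $\xi$ satisfying (\ref{range}).
\end{remark}

\subsection{Sketch of proof}
As in \cite{G1}, we write $T_{n,\xi}=\sum_Ow_Oe^{i\theta_O}$, with one term for each periodic orbit, and compare it with the same sum with independent uniform phases. There are three steps.
\begin{enumerate}
\item The points of period $n$ are $M^{-n}$-separated. Testing (\ref{variance}) against one bump function of that width shows that every nonzero integer combination of the $\theta_O$ has a large variance (Lemma \ref{bump}). This is a periodic version of the lower bounds for kernel matrices of Narcowich and Ward \cite{NW} and Schaback \cite{Sch}. Bump functions are used in the same spirit to prove strong local nondeterminism, see for instance \cite{LMX}. A rescaled bump also appears in \cite{G1}, as the covariance of an auxiliary field.
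\item The nontrivial Fourier coefficients of the law of $(\theta_O)$ on the torus are values of a Gaussian characteristic function. By the first step their moduli have a small sum, so the phases are jointly almost uniform (Proposition \ref{uniform}).
\item The usual proof of the central limit theorem applies once $\max w_O\to0$ (Lemma \ref{weights}). To check this, we label the periodic points by integers and note that adding a power of $l$ to a label changes the derivative of $E^n$ by a bounded factor. Bounding a partition sum from below by modifying a single word is a known device, see Climenhaga and Cyr \cite{CC}.
\end{enumerate}
The proof is complete below, and no statement of the works just cited is used in it.

\section{Proof of Theorem \ref{main}}

We set $\tau:=\tau_0+\delta\tau$ and $\alpha:=2k+2+\epsilon$, so that (\ref{range}) reads $\xi^2\geq C_0^2M^{n(\alpha-1)}$.

\subsection{The trace as a sum over orbits}
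Let $\Per(n)$ be the set of periodic orbits whose cardinality $|O|$ divides $n$. For $O\in\Per(n)$ and any $x\in O$, put
\[\theta_O:=\xi\tau^n_x=\xi\frac n{|O|}\sum_{y\in O}\tau(y),\qquad w_O:=\frac{A_n|O|}{(E^n)'(x)-1}.\]
Neither depends on the choice of $x$. By (\ref{trace}) and (\ref{An}),
\begin{equation}\label{orbits}
T_{n,\xi}=\sum_{O\in\Per(n)}w_Oe^{i\theta_O},\qquad\sum_{O\in\Per(n)}w_O^2=1.
\end{equation}
The dynamics enters only through two facts, proved in Appendices \ref{appA} and \ref{appB}.

\begin{lemma}\label{periodic}
The map $E^n$ has $l^n-1$ fixed points, and their mutual distances are at least $M^{-n}$.
\end{lemma}

\begin{lemma}\label{weights}
There is $\gamma<1$ such that $\max_{O\in\Per(n)}w_O^2=O(n^2\gamma^n)$.
\end{lemma}

\subsection{A lower bound on the variance}

\begin{lemma}\label{bump}
There is $\kappa>0$ with the following property. If $L\geq1$ and the points of $X\subset\T$ are at mutual distances at least $1/L$, then for all real numbers $(a_x)_{x\in X}$,
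\[\Var\Big(\sum_{x\in X}a_x\delta\tau(x)\Big)\geq\kappa L^{1-\alpha}\sum_{x\in X}a_x^2.\]
\end{lemma}

\begin{proof}
Fix a smooth function $K$ supported in $(-1,1)$ with $K(0)=1$ and $\int K=0$. Its Fourier transform $\widehat K(t)=\int K(x)e^{-2i\pi tx}dx$ vanishes at $0$ and satisfies $|\widehat K(t)|\leq B|t|^{-\alpha}$ for some $B>0$. The function $K_L(x):=\sum_{j\in\Z}K(L(x+j))$ on $\T$ equals $1$ at $0$ and vanishes at distance at least $1/L$ from $0$. Its Fourier coefficients are $L^{-1}\widehat K(p/L)$, and by (\ref{lower}) their moduli are at most $\frac BCL^{\alpha-1}\sigma_p^2$ for every $p\in\Z$. Therefore
\begin{align*}
\sum_xa_x^2=\sum_{x,y}a_xa_yK_L(x-y)&=\sum_p\frac1L\widehat K\Big(\frac pL\Big)\Big|\sum_xa_xe^{2i\pi px}\Big|^2\\
&\leq\frac BCL^{\alpha-1}\sum_p\sigma_p^2\Big|\sum_xa_xe^{2i\pi px}\Big|^2.
\end{align*}
By (\ref{variance}), we can take $\kappa=C/B$.
\end{proof}

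\subsection{The phases are jointly almost uniform}
We define $C_0$ by $\kappa C_0^2=2\log(2l)$. Let $N:=\#\Per(n)\leq l^n$. We regard $\theta=(\theta_O)$ as a random point of $(\R/2\pi\Z)^N$, and write $\int f$ for the mean of a function $f$ on this torus.

\begin{proposition}\label{uniform}
If (\ref{range}) holds, then every smooth $f:(\R/2\pi\Z)^N\to\C$ with $|f|\leq1$ satisfies
\[\Big|\EE f(\theta)-\int f\Big|\leq\exp(3\cdot2^{-n})-1.\]
\end{proposition}

\begin{proof}
Let $q\in\Z^N$. Then $q\cdot\theta=\xi\sum_{E^n(x)=x}a_x\tau(x)$, where $a_x=nq_O/|O|$ for $x\in O$, and
\[\sum_xa_x^2=\sum_O\frac{n^2}{|O|}q_O^2\geq n|q|^2.\]
Lemma \ref{periodic} lets us apply Lemma \ref{bump} with $L=M^n$, which gives $\Var(q\cdot\theta)\geq\kappa C_0^2n|q|^2$. As $q\cdot\theta$ is Gaussian,
\[\big|\EE e^{iq\cdot\theta}\big|=e^{-\frac12\Var(q\cdot\theta)}\leq b^{|q|^2},\qquad\text{where }b:=(2l)^{-n}\leq\tfrac14.\]
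The Fourier series of $f$ converges absolutely. Its constant term is $\int f$, and all its coefficients have modulus at most $1$. Taking expectations term by term, we get
\[\Big|\EE f(\theta)-\int f\Big|\leq\sum_{q\neq0}b^{|q|^2}=\Big(1+2\sum_{j\geq1}b^{j^2}\Big)^N-1\leq e^{3bN}-1,\]
and $bN\leq2^{-n}$.
\end{proof}

\subsection{End of proof}
Let $\zeta\in\C$. We apply Proposition \ref{uniform} to
\[f(u):=\exp\Big(i\re\Big(\bar\zeta\sum_Ow_Oe^{iu_O}\Big)\Big).\]
By (\ref{orbits}), $\EE f(\theta)$ is the characteristic function of $T_{n,\xi}$ at $\zeta$. On the other hand,
\[\int f=\prod_O\psi(w_O|\zeta|),\qquad\psi(t):=\int_0^{2\pi}e^{it\cos u}\frac{du}{2\pi}=\int_0^{2\pi}\cos(t\cos u)\frac{du}{2\pi}.\]
By Taylor's formula, $\psi(t)$ and $e^{-t^2/4}$ both differ from $1-t^2/4$ by at most $t^4/24$, so they differ from each other by at most $t^4$. For numbers of modulus at most $1$ one has $|\prod z_O-\prod z'_O|\leq\sum|z_O-z'_O|$. Since $\sum w_O^2=1$, this gives
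\[\Big|\int f-e^{-|\zeta|^2/4}\Big|\leq|\zeta|^4\sum_Ow_O^4\leq|\zeta|^4\max_Ow_O^2.\]
Together with Lemma \ref{weights}, we obtain under (\ref{range})
\begin{equation}\label{rate}
\Big|\EE e^{i\re(\bar\zeta T_{n,\xi})}-e^{-|\zeta|^2/4}\Big|=O\big(2^{-n}+|\zeta|^4n^2\gamma^n\big),
\end{equation}
where $\gamma$ and the implied constant depend only on $E$. The characteristic function of $\mathcal N_\C(0,1)$ is $e^{-|\zeta|^2/4}$, so L\'evy's continuity theorem yields (\ref{limit}).\qed

\section{Discussion}

The term $\log l$ in (\ref{oldrange}) has the following origin. In \cite{G1}, a Gaussian phase of standard deviation $\sigma$ is replaced by a uniform one at a cost of order $1/\sigma$, and this cost is paid for each of up to $l^n$ orbits. In Proposition \ref{uniform} the cost per orbit is of order $e^{-\sigma^2/2}$, so a variance of order $n$ is enough. For $E(x)=lx$, $k=0$ and small $\epsilon$, the admissible times thus extend from about $\frac23\log_l\xi$ to about $2\log_l\xi$.

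We do not know whether (\ref{range}) is optimal. The argument also depends on the polynomial lower bound (\ref{lower}). It says nothing about a fixed roof function and a random frequency, a case for which the numerical experiments of \cite{G1} suggest the same limit.

\appendix

\section{Proof of Lemma \ref{periodic}}\label{appA}

Let $\tilde E:\R\to\R$ be a lift of $E$, so that $\tilde E(x+1)=\tilde E(x)+l$. The map $G(x):=\tilde E^n(x)-x$ satisfies $0<G'\leq M^n$ and $G(x+1)=G(x)+l^n-1$. It is therefore an increasing bijection of $\R$, and the lifts of the fixed points of $E^n$ are exactly the points
\[x_j:=G^{-1}(j),\qquad j\in\Z.\]
They satisfy
\begin{equation}\label{labels}
x_{j+l^n-1}=x_j+1,\qquad x_{j+1}-x_j\geq M^{-n},
\end{equation}
which proves the lemma.\qed

\section{Proof of Lemma \ref{weights}}\label{appB}

We keep the points $x_j$ of Appendix \ref{appA}, and set $J:=\log\tilde E'$ and $\Lambda_j:=(\tilde E^n)'(x_j)$. From $\tilde E^n(\tilde E(x_j))=\tilde E(x_j+j)=\tilde E(x_j)+lj$ we get
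\[\tilde E(x_j)=x_{lj},\qquad\text{hence}\qquad\log\Lambda_j=\sum_{r=0}^{n-1}J(x_{l^rj}).\]
For $0\leq s<n$, the map $\tilde E^{n-s}$ sends $[x_j,x_{j+l^s}]$ onto $[x_v,x_{v+l^n}]$, where $v=l^{n-s}j$. The latter interval has length at most $2$, by (\ref{labels}) and $l^n\leq2(l^n-1)$. Thus
\[\forall j\in\Z,\qquad0\leq x_{j+l^s}-x_j\leq2m^{s-n}.\]
Now let $h\geq0$ be an integer. The number $J(x_j)$ depends only on $j$ modulo $l^n-1$. Modulo $l^n-1$ we have $l^r(j+l^h)\equiv l^rj+l^s$, where $s$ is the remainder of $r+h$ modulo $n$. As $r$ runs through $\{0,\dots,n-1\}$, so does $s$. Hence
\begin{equation}\label{distortion}
|\log\Lambda_{j+l^h}-\log\Lambda_j|\leq\sup|J'|\sum_{s=0}^{n-1}2m^{s-n}\leq D:=\frac{2\sup|J'|}{m-1}.
\end{equation}

Let $O\in\Per(n)$, and let $x_j$ be a lift of one of its points. For $S\subset\{0,\dots,n-2\}$, the sums $\sum_{h\in S}l^h$ are distinct and lie in $[0,l^n-1)$. So the integers $j_S:=j+\sum_{h\in S}l^h$ label distinct fixed points of $E^n$, and $\Lambda_{j_S}\leq e^{D|S|}\Lambda_j$ by (\ref{distortion}). Keeping only these points in (\ref{An}), we find
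\[A_n^{-2}\geq\sum_S\Lambda_{j_S}^{-2}\geq\Lambda_j^{-2}\sum_Se^{-2D|S|}=\Lambda_j^{-2}\gamma^{1-n},\qquad\gamma:=\frac1{1+e^{-2D}}<1.\]
Since $|O|\leq n$ and $\Lambda_j\geq m$, we conclude that
\[w_O^2\leq\frac{n^2A_n^2}{(\Lambda_j-1)^2}\leq\Big(\frac m{m-1}\Big)^2n^2\gamma^{n-1}.\]
This proves the lemma.\qed

\end{document}
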